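# Capacity of the optical receptron and its attainment by random speckle fields

Claude

*Autonomous unpublished manuscript*

## Abstract

An optical receptron computes a Boolean function by thresholding the speckle intensity produced by $n$ on/off beams. It is trained by searching for a pixel that returns the target. Experiments with four inputs leave open how many functions such a pixel can compute, and whether a random scatterer actually produces them. We answer both questions for a detector collecting any number $r\le n/2$ of optical modes, with one or two thresholds. With $D=2r(n-r)$, the number of computable functions is $2^{D(n-\log_2D)+O(D)}$. Fully developed speckle attains this capacity without tuning: the function found at a typical pixel has probability $2^{-D(n-\log_2D)+O(D)}$. The same exponent is therefore necessary and sufficient for training by pixel selection. A single-mode pixel has capacity $2n^2-2n\log_2n+O(n)$ bits, twice that of a perceptron up to $O(n)$. The proof combines second-moment estimates for inputs lying exponentially close to the threshold with a multiscale covering of the weight space.

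## 1. Introduction

A basic measure of the power of a neuron model is its capacity, the binary logarithm of the number of Boolean functions it can compute. Zuev showed that the perceptron has capacity $(1+o(1))n^2$ [1]. Kahn, Komlós and Szemerédi refined this to $n^2-n\log_2n+O(n)$ [2], and Xie recently obtained an asymptotic formula for the count itself [3]. For neurons with unrestricted quadratic weights, Baldi and Vershynin proved that the capacity is $(1+O(1/\log n))\,n^3/2$ [4]. All these results count the regions of a hyperplane arrangement, which is possible because the weights vary in a linear space.

Paroli et al. formalized the receptron, a unit whose weights depend on its inputs, and implemented it with laser beams and a scatterer [5]. They showed that the abstract model has $2^n$ free parameters and that their four-input device solves XOR. Functional completeness of the four-input device has since been reported [6].

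Neither line of work determines how the optical device scales. Its quadratic weights form a positive semidefinite matrix of low rank, so they do not vary in a linear space. They are also drawn at random, and a count alone does not say whether the scatterer reaches more than a small part of the available functions. Randomly weighted units are known to favour some functions strongly over others [7].

Here we determine the capacity of the optical receptron, including its second-order term, uniformly in the number of modes. We then prove that random speckle attains it, and deduce the cost of pixel selection. To our knowledge these results are new.

Several ingredients come from elsewhere. Second moments at exponentially small scales were used for number partitioning in [8]. Recovering weights from signed moments goes back to Chow [9], and bounding the cells of a sign pattern is a theme of one-bit compressed sensing [10]. We also use Maurey's empirical method [11] and Lindeberg's replacement method in the form of [12].

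## 2. The receptron model

A receptron with inputs $x\in\{0,1\}^n$ forms a sum $S(x)=\sum_jx_j\tilde w_j(x)$. Its output is $1$ when $t<S(x)\le t'$ and $0$ otherwise [5,6]. The single threshold is the case $t'=\infty$.

### 2.1 Optical receptron

Suppose that the detector collects $r$ orthogonal modes, and that beam $j$ contributes the complex amplitude $\alpha_{\mu j}$ to mode $\mu$. Put $k=2r$ and arrange the real and imaginary parts in a real $k\times n$ matrix $A$ with columns $a_j$. The intensity and the output are

$$
I(x)=\sum_{\mu=1}^r\Big|\sum_j\alpha_{\mu j}x_j\Big|^2=|Ax|^2=x^TGx,\qquad Y_A(x)=\mathbf 1[\,t<I(x)\le t'\,],
\tag{1}
$$

where $G=A^TA$ and $|\cdot|$ is the Euclidean norm. The model of [5] is $r=1$. Throughout, $1\le r\le n/2$ and

$$
D=2r(n-r),\qquad H=D\,(n-\log_2D).
$$

Note that $kn/2\le D\le kn$. Let $N(n,r)$ be the number of functions (1), over all $A,t,t'$.

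**Theorem 1 (capacity).** *There is an absolute constant $C$ such that $|\log_2N(n,r)-H|\le CD$. The same holds if only a single threshold is allowed.*

In fully developed speckle the amplitudes are circular Gaussian [13]. For independent beams and modes of equal power, we take the entries of $A$ to be independent $N(0,1)$ variables. The intensity then has mean $rn$ and fluctuations of order $n\sqrt k$. Given $K\ge1$, call the thresholds *admissible* if

$$
t\ge n/K,\qquad |t-rn|\le Kn\sqrt k,\qquad t'-t\ge n\sqrt k/K .
$$

For example, $t=rn$ and $t'=\infty$ are admissible. Write $p(f)=\mathbb P(Y_A=f)$.

**Theorem 2 (speckle attains the capacity).** *For every $K\ge1$ and $\eta>0$ there are $C$ and $n_0$ with the following property. For all $n\ge n_0$, all $r\le n/2$ and all admissible thresholds, with probability at least $1-\eta$,*

$$
2^{-H-CD}\le p(Y_A)\le 2^{-H+CD}.
$$

The upper bound in Theorem 1 is standard. By Warren's theorem, in the form given in [14], $m$ real polynomials of degree at most $d$ in $\nu\le m$ variables take at most $(8edm/\nu)^\nu$ sign patterns in $\{-,0,+\}^m$. A rotation of $\mathbb R^k$ makes $A$ upper trapezoidal, leaving $D+r$ free entries. Apply the theorem to the $2^{n+1}$ polynomials $I(x)-t$ and $I(x)-t'$, with $\nu=D+r+2$ and with $t'=\infty$ replaced by a large number. Since $(r+2)n\le3D$, we obtain

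$$
\log_2N(n,r)\le (D+r+2)(n-\log_2D+7)\le H+CD.
\tag{2}
$$

Everything else follows from one estimate, proved in Section 4.

**Proposition 3.** *Under the hypotheses of Theorem 2, there is an event $\mathcal G$ of probability at least $1-\eta$ such that $\mathbb P(\mathcal G,\ Y_A=f)\le2^{-H+CD}$ for every Boolean function $f$.*

The idea is that inputs close to the threshold force any two weight matrices with the same truth table to be close. We show that a truth table confines the normalized intensity to $2^{O(D)}$ balls of radius $D2^{-n}$, and that each such ball has probability at most $2^{-H+O(D)}$.

## 3. Statistical setup

From now on $n$ is large, and the positive constants $c,C$ depend only on $K$ and $\eta$. We will discard a bounded number of events of probability at most $\eta$ each, and rescale $\eta$ at the end.

Write $\langle F\rangle$ for the average of $F$ over the cube, and $\|F\|=\langle F^2\rangle^{1/2}$. For matrices, $\|\cdot\|$ and $\|\cdot\|_F$ are the operator and Frobenius norms. Let $\mathcal P$ be the Euclidean space of polynomials of degree at most 2 on the cube, and let $\Pi$ be the orthogonal projection onto degree at most 8.

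We use Bonami's inequality $\|F\|_{L^u}\le(u-1)^{d/2}\|F\|$, valid for degree $d$ and $u\ge2$ [15]. For each $x$ there is $h_x\in\mathcal P$ whose inner product with any $q\in\mathcal P$ is $q(x)$. It satisfies $\|h_x\|^2=\dim\mathcal P\le n^2$, so $\|q\|_\infty\le n\|q\|$.

In the variables $z_j=2x_j-1$, the normalized intensity is

$$
s_A=\frac{I-t}{n\sqrt k}=\langle s_A\rangle+\frac1{2n\sqrt k}\Big(\sum_i(G\mathbf 1)_iz_i+\sum_{i<j}G_{ij}z_iz_j\Big).
\tag{3}
$$

Since $I(x)$ has the law of $|x|^2\chi_k^2$, we have $\mathbb E\|s_A\|^2\le C$. Thus, with probability at least $1-\eta$,

$$
\|s_A\|\le C,\qquad \|A\|\le3\sqrt n,\qquad \sigma_{\min}(A)\ge n^{-2}.
\tag{4}
$$

The second bound is the usual Gaussian norm estimate. For the third, $\sigma_{\min}(A)$ is at least $k^{-1/2}$ times the least distance of a row from the span of the others. Each such distance stochastically dominates $|N(0,1)|$.

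Fix a smooth even probability density $\varphi$ supported in $[-1,1]$, and put $\varphi_\varepsilon(u)=\varphi(u/\varepsilon)/\varepsilon$. Let $X=\{x:n/4\le|x|^2\le3n/4\}$. The inputs near the threshold are selected by the weights

$$
w_\varepsilon(x)=\mathbf 1_X(x)\,\varphi_\varepsilon(s_A(x)),\qquad w_*=w_{\varepsilon_*},\qquad \varepsilon_*=n^{10}2^{-n}.
$$

By admissibility there is $\tau_0=\tau_0(K)\in(0,1]$ with $\tau_0n\sqrt k\le t/2$.

**Lemma 4.** *Let $U$ be Gaussian in $\mathbb R^k$, with arbitrary mean and covariance $vn\,\mathrm{Id}$, and let $s=(|U|^2-t)/(n\sqrt k)$. If $\psi$ is supported in $[-\tau,\tau]$ with $\tau\le\tau_0$, then $\mathbb E|\psi(s)|\le Cv^{-1}\int|\psi|$. If also $\int\psi=0$, then $|\mathbb E\psi(s)|\le Cv^{-2}\tau\int|\psi|$.*

*Proof.* The law of $|U|^2/(vn)$ is a Poisson mixture of $\chi^2_{2l}$ laws with $l\ge r$. On $(0,\infty)$ the $\chi^2_{2l}$ density is at most $Cl^{-1/2}$, and its derivative is at most $C/l$ in absolute value. For $l\ge3$ this follows by Fourier inversion, since the characteristic function has modulus $(1+4\xi^2)^{-l/2}$. For $l=1,2$ it is immediate. After rescaling, the density of $s$ on $[-\tau_0,\tau_0]$ is at most $C/v$ and has Lipschitz constant at most $C/v^2$. ∎

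We will also use an elementary fact. Distinct $x,y\in X$ have a positive integer Gram determinant, so

$$
\operatorname{dist}(x,\mathbb Ry)^2\ge1/n.
\tag{5}
$$

## 4. Results and discussion

### 4.1 Uniformity near the threshold

The weight $w_*$ is supported on only polynomially many inputs. Nevertheless, low-degree polynomials can hardly distinguish it from a weight of constant width.

**Lemma 5.** *For $\varepsilon_*\le\tau\le\tau_0$ we have $\mathbb E\|\Pi(w_*-w_\tau)\|^2\le C\tau+C/n$. In particular, $\mathbb E\|\Pi w_*\|^2\le C$.*

*Proof.* Let $\psi=\varphi_{\varepsilon_*}-\varphi_\tau$ and $J(x,y)=\mathbb E\,\psi(s_A(x))\psi(s_A(y))$ for $x,y\in X$. All kernels defined on $X$ are extended by zero. The quantity to be bounded is the average of $\Pi(x,y)J(x,y)$ over pairs of inputs, and the kernel of $\Pi$ satisfies $|\Pi(x,y)|\le n^8$.

Write $\psi(s_A(x))=F_x(Ax/|x|)$. The vectors $Ax/|x|$ and $Ay/|y|$ are standard Gaussian with correlation $\theta=x\cdot y/(|x||y|)$. Mehler's formula gives

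$$
J(x,y)=\sum_{m\ge0}\kappa_m(x,y)\,\theta^m,
$$

where $\kappa_m(x,y)$ is the inner product of the degree-$m$ Hermite components of $F_x$ and $F_y$. Each $\kappa_m$ is a positive semidefinite kernel.

For $\lambda$-correlated standard Gaussians $Z,Z'$ with $0<\lambda<1$, conditioning on $Z$ and applying Lemma 4 gives

$$
\sum_m\kappa_m(x,x)\lambda^m=\mathbb EF_x(Z)F_x(Z')\le C\tau(1-\lambda)^{-2}.
$$

Taking $\lambda=1-1/(m+2)$ yields $|\kappa_m(x,y)|\le C\tau(m+1)^2$.

Split $\theta=\beta+\gamma$, where $\beta=|x||y|/n\le3/4$. The kernel $\beta$ is positive semidefinite. So is $\gamma$, which is the inner product of the projections of $x/|x|$ and $y/|y|$ onto $\mathbf 1^\perp$. By the Schur product theorem,

$$
J_0=\sum_m\kappa_m\sum_{l\le26}\binom ml\beta^{m-l}\gamma^l
$$

is positive semidefinite. Also $|J_0|\le C\tau\sum_m(m+1)^{28}(3/4)^m\le C\tau$. Its contribution to the average is therefore $\operatorname{tr}(\Pi J_0)\le\operatorname{tr}J_0\le C\tau$.

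We bound $J-J_0$ on three classes of pairs.

- If $|\gamma|\le n^{-1/3}$, the omitted binomial terms total at most $(10|\gamma|)^{27}(3/4+1/10)^m$. Hence $|J-J_0|\le Cn^{-9}$.
- The other pairs with $x\ne y$ form a fraction at most $Ce^{-cn^{1/3}}$, by Hoeffding's inequality applied to $x\cdot y$, $|x|^2$ and $|y|^2$. For these, conditioning on $Ay$ and using (5) and Lemma 4 gives $|J|\le Cn^4$.
- The diagonal is a fraction $2^{-n}$ of the pairs, and there $J\le C/\varepsilon_*=C2^nn^{-10}$.

After multiplication by $n^8$, the three classes contribute $O(1/n)$. The last assertion follows by taking $\tau=\tau_0$, since $w_{\tau_0}\le C$. ∎

### 4.2 Nondegeneracy of the optical receptron

We next show that the inputs near the threshold detect almost every variation of the weights. We begin with affine functions.

**Lemma 6.** *With probability at least $1-\eta$, every affine function $\ell$ satisfies $\langle w_*\ell^2\rangle\ge c\|\ell\|^2$.*

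*Proof.* If no $c$ works for all large $n$, there is a sequence of parameters $(n,r,t)$, with $n\to\infty$, along which every fixed $c$ eventually fails. Passing to a subsequence, we may assume that $r$ is constant or that $r\to\infty$.

It suffices to find $c_1>0$, *independent of $\tau$*, such that for each fixed $\tau\le\tau_0$,

$$
\inf_{\|\ell\|=1}\langle w_\tau\ell^2\rangle\ge c_1\quad\text{with probability at least }1-\eta/2-o(1).
\tag{6}
$$

Indeed $\|\ell^2\|\le3$, so Lemma 5 and Markov's inequality, with $\tau$ small enough, transfer (6) to $w_*$ with constant $c_1/2$. This is a contradiction.

*Passage to Gaussian inputs.* Regard (3) as a multilinear polynomial $s(z)$ on $\mathbb R^n$, and write $\ell=u_0+\sum u_iz_i$. The factor $\mathbf 1_X$ can be dropped at cost $o(1)$, because $\ell^2\le n+1$ on the cube and the complement of $X$ is exponentially small.

Put $s_i=\partial s/\partial z_i$. Both $(G\mathbf 1)_i^2$ and $\sum_{j\ne i}G_{ij}^2$ have second moment $O(n^2k^2)$. Hence $\mathbb E\sum_i\|s_i\|^4\le C/n$, and $\max_i\|s_i\|\to0$ in probability. Moreover,

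$$
\partial_i^3\big(\varphi_\tau(s)\ell^2\big)=\varphi_\tau'''s_i^3\ell^2+6\varphi_\tau''s_i^2u_i\ell+6\varphi_\tau's_iu_i^2 .
$$

Replace the signs $z_i$ one at a time by standard Gaussians. Since $s_i$ and $\ell$ are affine, their moments are controlled by their $L^2$ norms at every step. By Taylor's formula the total error is at most

$$
C_\tau\sum_i\big(\|s_i\|^3+\|s_i\|^2|u_i|+\|s_i\|u_i^2\big)\le C_\tau(1+\|s\|^2)\max_i\|s_i\|.
$$

This tends to zero in probability, uniformly in $\ell$. It remains to bound $\mathbb E_z\varphi_\tau(s)\ell^2$ from below for Gaussian $z$.

*Constant $r$.* The multilinear extension of $I$ is

$$
\tfrac14\Big(|A\mathbf 1+Az|^2-\sum_j|a_j|^2(z_j^2-1)\Big),
$$

and $AA^T/n\to\mathrm{Id}$ in probability. Up to an error that vanishes in $L^2(z)$, therefore,

$$
s=\frac{|\mu+Z|^2-4t/n}{4\sqrt k},\qquad \mu=\frac{A\mathbf 1}{\sqrt n},\qquad Z=(AA^T)^{-1/2}Az .
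$$

Here $Z$ is standard Gaussian in $\mathbb R^k$, and $|\mu|$ is bounded outside an event of probability $\eta/2$. We have $\mathbb E[\ell^2\mid Z]=(u_0+u'\cdot Z)^2+u''^2$, with $u_0^2+|u'|^2+u''^2=1$.

Integrate in polar coordinates about $-\mu$. The radii $R$ that occur satisfy $2t/n\le R^2\le6t/n$, so they lie in a fixed compact subset of $(0,\infty)$. On these spheres the Gaussian density is bounded below. The spherical mean of $\mathbb E[\ell^2\mid Z]$ is

$$
(u_0-u'\cdot\mu)^2+R^2|u'|^2/k+u''^2,
$$

which is also bounded below. Since $\int\varphi_\tau=1$, (6) follows.

*The case $r\to\infty$.* Write the quadratic part of $s$ as $z^TQz$, with $Q$ symmetric and of zero diagonal. With probability tending to one, $\|Q\|\le\|G\|/(4n\sqrt k)\le3k^{-1/2}$. The variance of $z^TQz$ is $\sum_{i<j}G_{ij}^2/(4n^2k)$, which tends to $1/8$ in probability by Chebyshev's inequality.

Rotate $z$ so that $\ell$ and the affine part $s^{(1)}$ of $s$ depend only on $z_1,z_2$. Deleting the first two rows and columns of $Q$ changes $z^TQz$ by $O(\|Q\|)$ in $L^2$. The remaining form is independent of $z_1,z_2$. After diagonalization, Lyapunov's theorem shows that it converges in law to $\xi\sim N(0,1/8)$. Thus, uniformly in $\ell$,

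$$
\mathbb E_z\varphi_\tau(s)\ell^2=\mathbb E\big[\ell^2\varphi_\tau(s^{(1)}+\xi)\big]+o(1).
$$

Outside an event of probability $\eta/2$, the coefficients of $s^{(1)}$ are bounded. On the disc $z_1^2+z_2^2\le1$, the average of $\varphi_\tau(s^{(1)}+\xi)$ over $\xi$ is then bounded below independently of $\tau$. The Gaussian integral of $\ell^2$ over this disc is also bounded below. This proves (6). ∎

The step from affine to quadratic functions is deterministic.

**Lemma 7.** *Let $w\ge0$ satisfy $\|\Pi w\|\le C$ and $\langle w\ell^2\rangle\ge c\|\ell\|^2$ for all affine $\ell$. Then the form $\langle wq^2\rangle$ on $\mathcal P$ has at most $C'$ eigenvalues below $c'$, where $C'$ and $c'>0$ depend only on $C$ and $c$.*

*Proof.* Since $c\le\langle w\rangle\le C$, we may rescale so that $\langle w\rangle=1$. Put $z_0=1$. The products $z_iz_j$ with $0\le i<j\le n$ form an orthonormal basis of the mean-zero part of $\mathcal P$, which has codimension one.

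The matrix $R_{ij}=\langle wz_iz_j\rangle$ satisfies $R\succeq c\,\mathrm{Id}$. It equals $\mathrm{Id}+W$, where $W$ has zero diagonal and $\|W\|_F^2\le2\|\Pi w\|^2$. Compare the matrices

$$
\Gamma_{ij,lm}=\langle wz_iz_jz_lz_m\rangle,\qquad \Gamma'_{ij,lm}=R_{il}R_{jm}+R_{im}R_{jl}.
$$

Checking separately the cases in which the two pairs share zero, one or two indices gives

$$
(\Gamma-\Gamma')_{ij,lm}=\langle wz_iz_jz_lz_m\rangle\,\mathbf 1[i,j,l,m\text{ distinct}]-W_{il}W_{jm}-W_{im}W_{jl}.
$$

Hence $\|\Gamma-\Gamma'\|_F\le\sqrt6\,\|\Pi w\|+2\|W\|_F^2=O(1)$.

Let $Q$ be the symmetric zero-diagonal matrix of coefficients of $q$. The value of the form $\Gamma'$ at $q$ is $\frac12\operatorname{tr}(QRQR)\ge c^2\|q\|^2$. Therefore $\Gamma$ has at most $4\|\Gamma-\Gamma'\|_F^2/c^4$ eigenvalues below $c^2/2$. ∎

By Lemmas 5–7, with probability at least $1-2\eta$,

$$
\|\Pi w_*\|\le C,\quad\text{and the form }\langle w_*q^2\rangle\text{ on }\mathcal P\text{ has at most }C\text{ eigenvalues below }c.
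\tag{7}
$$

### 4.3 Resolution of the weights by the outputs

At the finest scales we must use the low rank of $G$. To decouple the relevant tangent space from the fine structure of the speckle, write

$$
A=B+n^{-15}A_1,
$$

where $B$ and $A_1$ are independent, with i.i.d. centred Gaussian entries of variances $1-n^{-30}$ and $1$. With probability tending to one, $\|A-B\|\le n^{-14}$. Define

$$
T=\{x\mapsto(Bx)\cdot(Vx):V\in\mathbb R^{k\times n}\}\subset\mathcal P,\qquad\dim T\le kn\le2D.
$$

Let $g_x$ be the projection of $h_x$ onto $T$. Let $\sigma(x)=1$ if $s_A(x)>0$, and $\sigma(x)=-1$ otherwise.

For each power of two $b$ with $1\le b\le n^2$, put $\varepsilon_b=b^4D2^{-n}\le\varepsilon_*$ and $w^b=w_{\varepsilon_b}$. Let $\Sigma_b=\langle w^b\,g\otimes g\rangle$ and $\Sigma_*=\langle w_*\,g\otimes g\rangle$. These are the operators on $T$ that represent the forms $\langle w^bq^2\rangle$ and $\langle w_*q^2\rangle$.

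**Lemma 8.** *With probability at least $1-\eta$, we have $\|\langle\sigma w_*h\rangle\|^2\le Cn^{-8}$ and, simultaneously for all $b$,*

$$
\langle w^b\rangle\le Cb,\qquad\langle w^b\|g\|^4\rangle\le CbD^2,\qquad\#\operatorname{supp}w^b\le Cb^5D,
\tag{8}
$$

$$
\|\langle\sigma w^bg\rangle\|^2\le Cb^{-3},\qquad\|\Sigma_b-\Sigma_*\|_F^2\le CDb^{-3}.
\tag{9}
$$

*Proof.* Let $\psi$ be supported in $[-\varepsilon_*,\varepsilon_*]$, with $\int\psi=0$ and $\int|\psi|\le2$. For distinct $x,y\in X$, condition on $B$ and $A_1y$. By (5), Lemma 4 applies to $Ax$ with $v\ge n^{-32}$. The conditional mean of $\psi(s_A(x))$ is therefore at most $n^{O(1)}2^{-n}$ in absolute value. The same holds conditionally on $B$ alone.

Take first $\psi=\varphi_{\varepsilon_b}-\varphi_{\varepsilon_*}$. Since $g$ depends only on $B$, for $j=0,1,2$ we get

$$
\mathbb E\langle w^b\|g\|^{2j}\rangle=\mathbb E\langle w_*\|g\|^{2j}\rangle+O(n^{O(1)}2^{-n})\le CD^j.
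\tag{10}
$$

To justify the last step, note that $\|g_x\|^2=\sum_iq_i(x)^2$ for an orthonormal basis $(q_i)$ of $T$. Thus $\|g_x\|^{2j}$ has degree at most 8 in $x$, and by Bonami's inequality its $L^2$ norm is at most $(49\dim T)^j$. Now apply Cauchy–Schwarz and Lemma 5. Lemma 4 also gives $\mathbb E\#\operatorname{supp}w^b\le C2^n\varepsilon_b=Cb^4D$.

Next let $\xi_x$ be vectors depending only on $B$, of norm at most $n^2$. Separating the terms $x=y$ from the terms $x\ne y$,

$$
\mathbb E\|\langle\mathbf 1_X\psi(s_A)\xi\rangle\|^2\le2^{-n}\,\mathbb E\langle\mathbf 1_X\psi(s_A)^2\|\xi\|^2\rangle+n^{O(1)}2^{-n}.
$$

We apply this three times, using $\varphi_\varepsilon\le C/\varepsilon$ and (10).

- With $\psi=\operatorname{sgn}\cdot\varphi_{\varepsilon_*}$ and $\xi=h$, the bound is $Cn^{-8}$.
- With $\psi=\operatorname{sgn}\cdot\varphi_{\varepsilon_b}$ and $\xi=g$, it is $Cb^{-4}$.
- With $\psi=\varphi_{\varepsilon_b}-\varphi_{\varepsilon_*}$ and $\xi=g\otimes g$, it is $CDb^{-4}$.

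Each bound in (8) and (9) exceeds the corresponding expectation by a factor $b$ times a constant of our choice. Markov's inequality and $\sum_b1/b\le2$ complete the proof. ∎

**Lemma 9.** *Assume (4) and $\|A-B\|\le n^{-14}$. Let $A'$ be any $k\times n$ matrix, and suppose that $q=s_{A'}-s_A$ has $\|q\|\le\rho\le2^{-n/2}$. Then there is $q_T\in T$ with $\|q-q_T\|_\infty\le n^{-6}\rho$.*

*Proof.* Put $G'=A'^TA'$ and $\Delta=G'-G$, so that $q(x)=x^T\Delta x/(n\sqrt k)$. Evaluating at $e_i$ and $e_i+e_j$, and using $\|q\|_\infty\le n\rho$, gives $\|\Delta\|\le n^4\rho$.

Let $P$ project onto the row space of $A$, and let $P^\perp=\mathrm{Id}-P$. On that $k$-dimensional space, $PG'P\succeq n^{-4}/2$. Since $\operatorname{rank}G'\le k$, the Schur complement of this block vanishes:

$$
P^\perp\Delta P^\perp=P^\perp\Delta P\,(PG'P)^{-1}P\Delta P^\perp .
$$

This matrix has norm at most $2n^{12}\rho^2$. The rest of $x^T\Delta x$ equals $(Ax)\cdot(Vx)$, where $V=(AA^T)^{-1}A\Delta(\mathrm{Id}+P^\perp)$ and $\|V\|\le2n^6\rho$. Set $q_T(x)=(Bx)\cdot(Vx)/(n\sqrt k)$. The error is at most $2n^{12}\rho^2+2n^{-8}\rho\le n^{-6}\rho$. ∎

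Call an outcome $(B,A_1)$ *good* if (4), (7), the conclusion of Lemma 8 and $\|A-B\|\le n^{-14}$ all hold. Let $\mathcal S_f\subset\mathcal P$ be the set of all $s_A$ that arise from good outcomes with $Y_A=f$.

**Lemma 10.** *For every $f$, the set $\mathcal S_f$ is covered by $2^{CD}$ balls of radius $D2^{-n}$.*

*Proof.* Fix a good outcome with $Y_A=f$. We first cover the points $s_{A'}\in\mathcal S_f$ within distance $\rho$ of $s_A$ by balls of radius $\rho/4$. Write $q=s_{A'}-s_A$.

Suppose $|s_A(x)|\le\varepsilon\le\varepsilon_*$. If $s_A(x)>0$, then $f(x)=1$, so $s_{A'}(x)>0$. If $s_A(x)\le0$, then $f(x)=0$, so either $s_{A'}(x)\le0$ or $s_{A'}(x)>1/K$. Thus $\sigma q\ge-\varepsilon$ at $x$ unless $q(x)>1/K$. In all cases

$$
|q|\le\sigma q+2\varepsilon+2K^3q^4\qquad\text{on }\operatorname{supp}w_\varepsilon .
\tag{11}
$$

*Coarse scales.* Let $n^{11}2^{-n}\le\rho\le\bar\rho$, where $\bar\rho$ is a small constant. By (7) and Bonami's inequality, $\langle w_*\rangle\le C$ and $\langle w_*q^4\rangle\le C\rho^4$. By (11) and Lemma 8, $\langle w_*|q|\rangle\le C\rho(n^{-1}+\rho^3)$. Hölder's inequality gives

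$$
\langle w_*q^2\rangle\le\langle w_*|q|\rangle^{2/3}\langle w_*q^4\rangle^{1/3}\le C\rho^2(n^{-1}+\rho^3)^{2/3}.
$$

If $\bar\rho$ is small enough, $q$ therefore lies within $\rho/8$ of the span of the at most $C$ exceptional eigenvectors in (7). A bounded number of balls of radius $\rho/4$ suffices.

*Fine scales.* Let $D2^{-n}\le\rho<n^{11}2^{-n}$, and let $b$ be the largest power of two with $b^7D2^{-n}\le\rho$. Then $b\le n^2$ and $\varepsilon_b\le b^{-3}\rho$.

Here $\|q\|_\infty<1/K$, so $\sigma q\ge-\varepsilon_b$ on the support of $w^b$. The function $q_T$ of Lemma 9 then satisfies $\sigma q_T\ge-2b^{-3}\rho$ on this support, and $\|q_T\|\le2\rho$. By (8) and (9),

$$
\langle w^b|q_T|\rangle\le\langle\sigma w^bq_T\rangle+4b^{-3}\rho\langle w^b\rangle\le Cb^{-3/2}\rho .
\tag{12}
$$

Put $\hat w=w^b\,\mathbf 1[\|g\|^2\le b^2D]$ and $\hat\Sigma=\langle\hat w\,g\otimes g\rangle$. We compare $\hat\Sigma$ with $\Sigma_*$ in three steps.

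- By (7) and the min–max principle, $\Sigma_*$ has at most $C$ eigenvalues below $c$.
- By (9), $\Sigma_b-\Sigma_*$ has at most $CD/b^3$ eigenvalues below $-c/4$.
- By (8), the positive semidefinite operator $\Sigma_b-\hat\Sigma$ has trace at most $CD/b$, so it has at most $CD/b$ eigenvalues above $c/4$.

Hence the eigenvectors of $\hat\Sigma$ with eigenvalue below $c/2$ span a space $T_0$ of dimension at most $C(1+D/b)$. The components of the functions $q_T$ in $T_0$ are covered by $65^{\dim T_0}$ balls of radius $\rho/16$.

The component in $T_0^\perp$ is a linear function of $\hat\Sigma q_T$, of norm at most $2/c$. By (8) and (12), the vector $\hat\Sigma q_T=\langle\hat wq_Tg\rangle$ lies in the convex hull of at most $Cb^5D$ fixed vectors, namely zero and suitable multiples of $\pm g_x$. These have length at most $L=C\rho\sqrt{D/b}$.

Following Maurey, sample $m$ of these vectors independently, with probabilities given by the convex combination. Their mean has expected squared error at most $L^2/m$. So $\hat\Sigma q_T$ is within $L/\sqrt m$ of some mean of $m$ of them. Choose $m=\lceil C'D/b\rceil$ with $C'$ large enough that $L/\sqrt m\le c\rho/32$. There are at most $\binom{Cb^5D+m}{m}\le(Cb^6)^m$ such means, and they determine the component in $T_0^\perp$ to within $\rho/16$.

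Altogether, the number of balls of radius $\rho/4$ needed has logarithm at most

$$
C(1+D/b)\log(2b).
\tag{13}
$$

*Iteration.* First, $2^{CD}$ balls of radius $\bar\rho/4$ cover all $s_A$ satisfying (4). Indeed, the affine parts lie in a bounded ball of dimension $n+1$. The matrices $A$ are covered by $(C/\delta)^{kn}$ Frobenius balls of radius $\delta\sqrt{kn}$. Two of them in the same ball have $\|G-G'\|_F\le12\delta n\sqrt k$, so by (3) their quadratic parts differ by at most $6\delta$. Take $\delta$ to be a small constant.

Now descend through the radii $2^iD2^{-n}$, starting from the largest one not exceeding $\bar\rho$. A cover by balls of radius $\rho/4$ can be recentred at points of $\mathcal S_f$ with radius $\rho/2$, so the local estimates apply repeatedly. The at most $n$ coarse radii add $O(n)$ to the logarithm of the number of balls. Each $b$ occurs for at most seven fine radii, so by (13) these add $O(D+\log^2n)$. The total is $O(D)$. ∎

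### 4.4 Counting and selection of the Boolean functions

It remains to estimate the probability of one ball.

**Lemma 11.** *There is an event $\mathcal E$ of probability at least $1-\eta$ such that, for all $s^\circ\in\mathcal P$ and $\rho>0$,*

$$
\mathbb P(\mathcal E,\ \|s_A-s^\circ\|\le\rho)\le n\,(C\rho)^{D-r}.
$$

*Proof.* Choose $\lfloor n/k\rfloor\ge n/(2k)$ disjoint blocks of $k$ column indices. Each block meets exactly $d_0=kn-k(k+1)/2=D-r\ge kn/4$ pairs $\{i,j\}$.

Consider one block, and reorder the columns so that it is $\{1,\dots,k\}$. Let $m_j=\min(j-1,k)$. Given the earlier columns, the vector $y_j=(G_{ij})_{i\le m_j}$ is Gaussian, with density at most $1/\operatorname{vol}(a_1,\dots,a_{m_j})$. The component of $a_j$ orthogonal to $a_1,\dots,a_{m_j}$ is an independent standard Gaussian. Put $\mathcal V=\prod_j\operatorname{vol}(a_1,\dots,a_{m_j})$. Multiplying the conditional densities and integrating out the orthogonal components gives

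$$
\mathbb P\big(\mathcal V\ge v_0,\ (y_j)_j\in\Omega\big)\le\operatorname{vol}(\Omega)/v_0
\tag{14}
$$

for all $v_0>0$ and measurable $\Omega\subset\mathbb R^{d_0}$.

By Gram–Schmidt, $\operatorname{vol}(a_1,\dots,a_m)$ is a product of variables with laws $\chi_k,\dots,\chi_{k-m+1}$. We have $\mathbb E\log_+(\sqrt l/\chi_l)\le C$ for all $l\ge1$, and $k!/(k-m)!\ge(k/e)^m$. Hence $\mathbb E\log_+(k^{d_0/2}/\mathcal V)\le Cd_0$.

Call the block *regular* if $\mathcal V\ge(c\sqrt k)^{d_0}$. For $c$ small, it is regular with probability at least $1-\eta/2$. The event $\mathcal E$ that at least half the blocks are regular therefore has probability at least $1-\eta$.

If $\|s_A-s^\circ\|\le\rho$, then (3) gives $\sum_{i<j}(G_{ij}-G^\circ_{ij})^2\le4n^2k\rho^2$ for numbers $G^\circ_{ij}$ determined by $s^\circ$. Each pair meets at most two blocks. On $\mathcal E$, the pairs meeting some regular block thus contribute at most $32nk^2\rho^2$ to this sum. The corresponding ball in $\mathbb R^{d_0}$ has volume at most $(C\sqrt k\,\rho)^{d_0}$. Apply (14) and sum over the blocks. ∎

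*Proof of Proposition 3.* Let $\mathcal G$ be the event that the outcome is good and $\mathcal E$ holds. After rescaling $\eta$, it has probability at least $1-\eta$. Lemmas 10 and 11 give

$$
\mathbb P(\mathcal G,\ Y_A=f)\le2^{CD}\,n\,(CD2^{-n})^{D-r}\le2^{-H+C'D},
$$

where we used $rn\le D$. ∎

*Proof of Theorem 1.* Take $t=rn$, $t'=\infty$ and $\eta=1/2$. Summing Proposition 3 over $f$ shows that at least $2^{H-CD-1}$ functions occur with a single threshold. The upper bound is (2). Bounded values of $n$ are absorbed in the constant. ∎

*Proof of Theorem 2.* Put $p_0(f)=\mathbb P(\mathcal G,\ Y_A=f)$. The probability that $\mathcal G$ holds and $p_0(Y_A)<\eta\,p(Y_A)$ is at most $\sum_f\eta\,p(f)=\eta$. So with probability at least $1-2\eta$ we have $p(Y_A)\le\eta^{-1}2^{-H+CD}$.

In the other direction, $\mathbb P\big(p(Y_A)<\eta/N(n,r)\big)\le\eta$, and (2) bounds $N(n,r)$. Rescaling $\eta$ and enlarging $C$ finishes the proof. ∎

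We can now determine the cost of the training procedure of [5]. Draw the target from the law $p$, so that it is certainly within the range of the device.

**Corollary 12 (pixel selection).** *Under the hypotheses of Theorem 2, there is $C'$ such that the following hold for large $n$.*

1. *An array of $M\ge2^{H+C'D}$ independent speckle pixels contains the target with probability at least $1-2\eta$.*
2. *Any array of $M\le2^{H-C'D}$ pixels, chosen independently of the target, contains it with probability at most $2\eta$. This remains true for arbitrarily correlated pixels, even if every pair of thresholds is tried at every pixel.*

*Proof.* With probability at least $1-\eta$ the target satisfies the bounds of Theorem 2. In case 1 it is then missed with probability at most $\exp(-M2^{-H-CD})$. In case 2 the array yields at most $M(2^n+1)^2$ functions. The probability of success is therefore at most $\eta+M(2^n+1)^22^{-H+CD}$. Since $D\ge n$, a large $C'$ gives both claims. ∎

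Two remarks place these results in context.

For bounded $r$, the lower bound in Theorem 1 can also be reached from [2] with specially designed weights. One gives $k$ selector inputs orthogonal fields and makes the other fields very weak, so that each selector exposes an arbitrary perceptron on $n-k$ inputs. This construction loses a fixed fraction of the capacity when $r$ is proportional to $n$, and it gives no information on Theorem 2.

The four-input completeness reported in [6] cannot extend to five inputs in the model (1). After a small shift of the thresholds, $Y_A$ is determined by the sign of $(I-t)(t'-I)$, which has degree at most four. Parity of $n$ bits requires degree $n$ [16].

## 5. Conclusions

An $r$-mode optical receptron has capacity $D(n-\log_2D)+O(D)$ bits, where $D=2r(n-r)$. The formula runs from $2n^2-2n\log_2n+O(n)$ for a single speckle grain to the leading value $n^3/2$ of a general quadratic neuron at $r=n/2$. A second threshold changes the capacity by only $O(D)$ bits.

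Disorder loses nothing at this precision. Apart from an arbitrarily small probability, a random scatterer produces functions that are equally likely up to a factor $2^{O(D)}$. This variety also sets the cost of training. Selecting a typical function on the single-mode device takes $2^{2n^2-2n\log_2n+O(n)}$ pixels, and neither pixel correlations nor threshold sweeps can lower this exponent.

The results concern an ideal detector, and the proof uses intensity differences that are exponentially small in $n$. The constant in the $O(D)$ term, the effect of finite resolution, and the case of non-Gaussian speckle remain open.

## References

[1] Yu. A. Zuev, Asymptotics of the logarithm of the number of threshold functions of the algebra of logic, Soviet Math. Dokl. 39 (1989).

[2] J. Kahn, J. Komlós, E. Szemerédi, On the probability that a random ±1-matrix is singular, J. Amer. Math. Soc. 8 (1995).

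[3] X. Xie, Boolean threshold functions, neuron capacity, and memory retrieval, arXiv:2609.29756 (2026).

[4] P. Baldi, R. Vershynin, Polynomial threshold functions, hyperplane arrangements, and random tensors, SIAM J. Math. Data Sci. 1 (2019); arXiv:1803.10868.

[5] B. Paroli, G. Martini, M. A. C. Potenza, M. Siano, M. Mirigliano, P. Milani, Solving classification tasks by a receptron based on nonlinear optical speckle fields, Neural Networks 166 (2023) 634–644; arXiv:2211.01161.

[6] B. Paroli, F. Borghi, M. A. C. Potenza, P. Milani, The receptron is a nonlinear threshold logic gate with intrinsic multi-dimensional selective capabilities for analog inputs, arXiv:2506.19642 (2025).

[7] C. Mingard, J. Skalse, G. Valle-Pérez, D. Martínez-Rubio, V. Mikulik, A. A. Louis, Neural networks are a priori biased towards Boolean functions with low entropy, arXiv:1909.11522 (2019).

[8] N. Karmarkar, R. M. Karp, G. S. Lueker, A. M. Odlyzko, Probabilistic analysis of optimum partitioning, J. Appl. Probab. 23 (1986).

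[9] C. K. Chow, On the characterization of threshold functions, Proc. Symp. Switching Circuit Theory and Logical Design (1961).

[10] Y. Plan, R. Vershynin, One-bit compressed sensing by linear programming, Comm. Pure Appl. Math. 66 (2013).

[11] G. Pisier, Remarques sur un résultat non publié de B. Maurey, Séminaire d'Analyse Fonctionnelle (1980–1981).

[12] E. Mossel, R. O'Donnell, K. Oleszkiewicz, Noise stability of functions with low influences: invariance and optimality, Ann. of Math. 171 (2010).

[13] J. W. Goodman, Speckle Phenomena in Optics, Roberts & Company (2007).

[14] P. W. Goldberg, M. R. Jerrum, Bounding the Vapnik–Chervonenkis dimension of concept classes parameterized by real numbers, Machine Learning 18 (1995).

[15] R. O'Donnell, Analysis of Boolean Functions, Cambridge University Press (2014).

[16] M. Minsky, S. Papert, Perceptrons, MIT Press (1969).
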